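\documentclass[a4paper]{amsart}

\title[Projective Groups in Solvable Varieties]{Projective Metabelian and Solvable Groups that are not Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\pair}[2]{\langle #1 , #2 \rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmspecial}{Theorem}

\newenvironment{question}[1][Question]{\begin{trivlist}
\item[\hskip \labelsep {\bf #1}:]}{\end{trivlist}}

\begin{document}

\begin{abstract}
P.~Hall asked whether a projective metabelian group of countably infinite rank must be free metabelian. We show that the answer is no. For every $d \geq 2$, the free solvable group of derived length $d$ and countably infinite rank has continuum many pairwise non-isomorphic retracts that are not free solvable. The examples are defined by linear conditions on the Magnus embedding. They come from a projective module over a polynomial ring in infinitely many variables that has no free direct summand other than zero.
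\end{abstract}

\maketitle

In most varieties of groups a subgroup of a free group need not be free. Retracts are far more constrained, and it is natural to ask whether they at least are free. A group is \emph{projective} in a variety if it is isomorphic to a retract of a free group of that variety. The study of these groups goes back to P.~Hall \cite{Hall54}, who showed that they are free in nilpotent varieties of exponent zero.

The next case is the variety of all metabelian groups. Artamonov \cite{Art78} proved that its projective groups of finite rank are free, using the solution of Serre's problem by Quillen \cite{Qui76} and Suslin \cite{Sus76}. He had earlier found non-free projective groups in some proper subvarieties \cite{Art75}. The case of infinite rank remained open. It appears, attributed to Hall, as Problem (M4) in the collection of Baumslag, Myasnikov and Shpilrain \cite{BMS}: is every projective metabelian group of countably infinite rank free metabelian?

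We answer this in the negative, and do the same for every greater derived length. Write $\mathfrak{S}_d$ for the variety of solvable groups of derived length at most $d$, so that $\mathfrak{S}_2$ is the variety of metabelian groups.

\begin{thmspecial}\label{thmspecial:groups}
For every $d \geq 2$ there are $2^{\aleph_0}$ pairwise non-isomorphic countable groups that are projective in $\mathfrak{S}_d$ but not free in $\mathfrak{S}_d$. The abelianisation of each is free abelian of countably infinite rank.
\end{thmspecial}

The theory of modules might lead one to expect the opposite answer. Bass \cite{Bass63} proved that over a Noetherian domain every projective module that is not finitely generated is free. Over $\Z[t_1,t_2,\ldots]$ every finitely generated projective module is defined over finitely many variables, and so is free by the Quillen--Suslin theorem. Freeness can nevertheless fail when the number of variables and the number of generators are both infinite.

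\begin{thmspecial}\label{thmspecial:modules}
Let $B$ be a commutative ring admitting a homomorphism to $\R$. Over the polynomial ring $B[t_1,t_2,\ldots]$ there is a non-zero countably generated projective module with no non-zero free direct summand.
\end{thmspecial}

The obstruction to a free summand is the fact that a vector field on a product of $2$--spheres has a zero. The tangent bundle of $S^2$ is a classical source of non-free projective modules \cite{Swan62}, and infinite sums of bundles over infinite products of spheres have been used to similar effect in operator algebras, by Dixmier and Douady \cite{DD63} and by R{\o}rdam \cite{Ror03}. The tangent bundle of a finite product of spheres cannot be extended to a vector bundle on a surrounding affine space. The point of our construction is that the infinite direct sum does extend, as a projective module. We know of no earlier example of this kind over a polynomial ring.

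To pass from modules to groups we use the Magnus embedding, which Sale \cite{Sale15}, building on Remeslennikov and Sokolov \cite{RS70}, applied to conjugators in free solvable groups. The Magnus embedding turns an element into a pair consisting of a flow on a Cayley graph and an endpoint, and the image of the embedding is recognised by the divergence of the flow. For conjugators, one solves a linear problem in the ambient wreath product and then corrects the flow, leaving the endpoint alone, to return to the image. Our argument makes a similar correction for homomorphisms. The comparison of projective metabelian groups with projective modules mapping onto an augmentation ideal is due to Artamonov \cite{Art78}. We prove the form of it that we need, for all derived lengths.

\vspace{3mm}

Section \ref{sec:modules} concerns modules. We construct the module in Section \ref{sec:construction} and prove Theorem \ref{thmspecial:modules} in Section \ref{sec:vector fields}. Section \ref{sec:groups} concerns groups. After recalling the Magnus embedding we give a criterion for projectivity in Section \ref{sec:criterion}, define the examples in Section \ref{sec:examples}, and complete the proof of Theorem \ref{thmspecial:groups} in Section \ref{sec:not free}.

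\section{Projective Modules}\label{sec:modules}

\subsection{A union of orthogonal complements}\label{sec:construction}

Let $C$ be a commutative ring and choose elements $\lambda_k, s_k, w_k \in C$ for each $k \geq 1$. Let $E$ be the free $C$--module with basis $e_0,e_1,e_2,\ldots$, and let $E_k$ be the submodule spanned by $e_0,\ldots,e_{2k}$. Give $E$ the bilinear form with $\pair{e_i}{e_j}=\delta_{ij}$. Define vectors $\tau_k \in E_k$ by $\tau_0=e_0$ and
\begin{equation}\label{eq:tau}
\tau_k = \lambda_k\tau_{k-1} + \big(1+s_k\pair{\tau_{k-1}}{\tau_{k-1}}\big)e_{2k-1} + w_ke_{2k}.
\end{equation}
The module we are interested in is
$$T=\bigcup_{k \geq 0}T_k, \qquad \textrm{where} \quad T_k=\{ t \in E_k \mid \pair{\tau_k}{t}=0\}.$$
The modules $T_k$ need not be projective. The coefficient of $e_{2k-1}$ in (\ref{eq:tau}) is chosen so that each inclusion $T_{k-1}\subseteq T_k$ extends over the free module $E_{k-1}$. For $k \geq 1$ define $j_k:E_{k-1}\to E_k$ by
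\begin{equation}\label{eq:j}
j_k(t)=t+\pair{\tau_{k-1}}{t}\big(s_k\tau_{k-1}-\lambda_ke_{2k-1}\big).
\end{equation}

\begin{lemma}\label{lem:projective}
With the notation above:
\begin{enumerate}
\item $j_k$ maps $E_{k-1}$ into $T_k$ and is the identity on $T_{k-1}$;
\item the maps $j_k:E_{k-1}\to T$ identify $T$ with the direct limit of the sequence
$$E_0 \xrightarrow{\ j_1\ } E_1 \xrightarrow{\ j_2\ } E_2 \xrightarrow{\ j_3\ } \cdots ;$$
\item $T$ is countably generated and projective.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t \in E_{k-1}$, and put $a=\pair{\tau_{k-1}}{t}$ and $b=\pair{\tau_{k-1}}{\tau_{k-1}}$. Then
$$\pair{\tau_k}{j_k(t)}=\lambda_ka+\lambda_ks_kab-\lambda_ka(1+s_kb)=0.$$
If $t \in T_{k-1}$ then $a=0$, so $j_k(t)=t$. This proves (1). In particular $T_{k-1}\subseteq T_k$, so $T$ is a submodule of $E$.

By (1) we have $j_{k+1}j_k=j_k$ as maps into $T$, so there is a map from the direct limit to $T$. It is surjective because $T_k=j_{k+1}(T_k)$. It is injective because an element $t \in E_{k-1}$ with $j_k(t)=0$ is already zero at the next stage of the sequence. This proves (2), and shows that $T$ is countably generated.

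For $k\geq 1$ let $p_k:E \to T_k$ be the coordinate projection onto $E_{k-1}$ followed by $j_k$, and let $p_0=0$. If $t \in T_m$ then $p_k(t)=t$ for all $k>m$. We therefore have homomorphisms
\begin{align*}
T &\longrightarrow \bigoplus_{k \geq 1}E, & t &\longmapsto \big(p_k(t)-p_{k-1}(t)\big)_{k \geq 1},\\
\bigoplus_{k \geq 1}E &\longrightarrow T, & (f_k)_{k \geq 1} &\longmapsto \sum_{k \geq 1} p_{k+1}(f_k).
\end{align*}
The element $p_k(t)-p_{k-1}(t)$ lies in $T_k$, so it is fixed by $p_{k+1}$. The composite $T \to T$ thus sends $t$ to a telescoping sum equal to $t$. Hence $T$ is a direct summand of a free module.
\end{proof}

If $t \in T_k$ has coordinates $t_0,\ldots,t_{2k}$, then part (1) gives
\begin{equation}\label{eq:coordinates}
t=\sum_{i=0}^{2k}t_i\,j_{k+1}(e_i).
\end{equation}
This expresses $t$ as a combination of elements of $T$, so the coordinates of $t$ control its image under any homomorphism defined on $T$.

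We will also need to know some cases in which $T$ becomes free.

\begin{lemma}\label{lem:becomes free}
Let $C \to R'$ be a homomorphism to a ring that need not be commutative, and suppose it kills $\lambda_k$ and $s_k$ for all $k \geq k_0$, where $k_0 \geq 1$. For each $i \geq 0$, the element $1 \otimes j_k(e_i)$ of $R'\otimes_CT$ is the same for all $k \geq k_0$ with $2k-2\geq i$. These elements, one for each $i$, form a basis of the left $R'$--module $R' \otimes_C T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:projective}(2), $R'\otimes_CT$ is the direct limit of the modules $R' \otimes_C E_k$. By (\ref{eq:j}), the maps $1 \otimes j_k$ are the standard inclusions for $k \geq k_0$.
\end{proof}

\subsection{Vector fields on products of spheres}\label{sec:vector fields}

Let $S^2$ be the unit sphere in $\R^3$ and let $K_k=(S^2)^k$. For a topological space $Y$, write $\cC(Y)$ for the ring of continuous real-valued functions on $Y$. Given a continuous map $f=(f_1,\ldots,f_k):Y \to K_k$, we say that a ring homomorphism $\chi:C \to \cC(Y)$ \emph{follows} $f$ if
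$$f_i=\big(\chi(\lambda_i),\,1+\chi(s_i),\,\chi(w_i)\big) \qquad \textrm{for } 1 \leq i \leq k.$$
We apply $\chi$ to vectors coordinate by coordinate, so that $\chi(t)$ is a map from $Y$ to $\R^{2k+1}$ for each $t \in E_k$.

\begin{lemma}\label{lem:tangent}
Suppose $\chi$ follows $f:Y \to K_k$. Then $\chi(\tau_k)$ has length $1$ everywhere, and the vector bundle $\chi(\tau_k)^\perp \subset Y \times \R^{2k+1}$ is isomorphic to the pull-back by $f$ of the tangent bundle of $K_k$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $x=\chi(\tau_{k-1})$ and $f_k=(\alpha,\beta,\delta)$. Since $x$ has length $1$, equation (\ref{eq:tau}) gives
$$\chi(\tau_k)=(\alpha x,\beta,\delta),$$
which also has length $1$. At each point of $Y$ we have an orthogonal decomposition $\R^{2k+1}=x^\perp \oplus (\R x \oplus \R^2)$, where $x^\perp$ is taken in $\R^{2k-1}$. The map $(a,b,c)\mapsto (ax,b,c)$ is an isometry from $\R^3$ to the second summand, and it sends $f_k$ to $\chi(\tau_k)$. Hence $\chi(\tau_k)^\perp$ is isomorphic to $x^\perp \oplus f_k^\perp$. The bundle $f_k^\perp$ is the pull-back by $f_k$ of the tangent bundle of $S^2$, which completes the induction.
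\end{proof}

The next statement treats several elements of $T$ at once. One element is enough for Theorem \ref{thmspecial:modules}, but we will need more when we work over a non-commutative group ring.

\begin{prop}\label{prop:common zero}
Let $k \geq 1$, let $H$ be a non-empty finite set, and let $Y=(K_k)^H$. For each $h \in H$ let $t_h \in T_k$, and let $\chi_h:C \to \cC(Y)$ follow the projection of $Y$ onto its $h$--th factor. Then there is a point of $Y$ at which all the vectors $\chi_h(t_h)$ vanish.
\end{prop}

\begin{proof}
Since $\pair{\tau_k}{t_h}=0$, the map $\chi_h(t_h)$ is a continuous section of $\chi_h(\tau_k)^\perp$. By Lemma \ref{lem:tangent}, the direct sum of these bundles over $h \in H$ is isomorphic to the tangent bundle of $Y$. The sections therefore combine to give a continuous vector field on $Y$. The closed manifold $Y$ has Euler characteristic $2^{k|H|}\neq 0$, so by the Poincar\'e--Hopf theorem this vector field has a zero.
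\end{proof}

\begin{proof}[Proof of Theorem \ref{thmspecial:modules}]
Let $C$ be the polynomial ring over $B$, with its variables renamed $\lambda_k,s_k,w_k$ for $k \geq 1$. The module $T$ is countably generated and projective by Lemma \ref{lem:projective}. Applying Lemma \ref{lem:becomes free} to the map $C \to B$ that kills every variable shows that $T \neq 0$.

Suppose $T$ has a non-zero free summand. Then there are a homomorphism $\varphi:T \to C$ and an element $t \in T_k$, for some $k \geq 1$, with $\varphi(t)=1$. By (\ref{eq:coordinates}) the coordinates of $t$ generate the unit ideal of $C$. On the other hand, there is a homomorphism $\chi:C \to \cC(K_k)$ that follows the identity map of $K_k$: send $B$ to the constant functions using the given map $B \to \R$, send $\lambda_i,s_i,w_i$ to the required functions for $i \leq k$, and send the other variables to $0$. By Proposition \ref{prop:common zero} the coordinates of $\chi(t)$ have a common zero. This is a contradiction.
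\end{proof}

\section{Free solvable groups}\label{sec:groups}

\subsection{The Magnus embedding}\label{sec:magnus}

Let $Q$ be a group, let $R=\Z Q$, and let $I$ be the augmentation ideal of $R$. All modules in this section are left modules. Suppose $V$ is an $R$--module with a surjective homomorphism $\partial:V \to I$. In the semidirect product $V \rtimes Q$, with multiplication $(f,q)(f',q')=(f+qf',qq')$, the set
$$G(V)=\{(f,q) \mid \partial f=q-1\}$$
is a subgroup. It maps onto $Q$ with kernel $\ker \partial$, and conjugation induces the given module structure on this kernel. A module homomorphism $v:V \to V'$ that commutes with $\partial$ induces a group homomorphism $G(V)\to G(V')$, namely $(f,q)\mapsto(v(f),q)$.

We will use Magnus's theorem together with the description of the image of his embedding.

\begin{thm}[Magnus \cite{Magn39}, Remeslennikov--Sokolov \cite{RS70}]\label{thm:magnus}
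Let $F$ be the free group on a set $X$, let $N$ be a normal subgroup of $F$, and let $Q=F/N$. Let $\cF$ be the free $\Z Q$--module with basis $\{e_x \mid x \in X\}$, and define $\partial e_x=x-1$. Then $x \mapsto (e_x,x)$ induces an isomorphism $F/N' \to G(\cF)$ that takes $N/N'$ onto $\ker\partial$.
\end{thm}

The coordinates of the first component are the Fox derivatives of the element, evaluated in $\Z Q$. Geometrically, $\cF$ is the module of finitely supported flows on the Cayley graph of $Q$, and $\partial f=q-1$ says that $f$ carries one unit from the identity to $q$.

The module $V$ can be recovered from the group $G(V)$ and its map to $Q$.

\begin{lemma}\label{lem:recover}
Let $P=G(V)$ and let $I_P$ be the augmentation ideal of $\Z P$. Then $V$ is isomorphic to $R \otimes_{\Z P}I_P$ as an $R$--module.
\end{lemma}

\begin{proof}
An extension $1 \to M \to P \to Q \to 1$ with $M$ abelian gives an exact sequence of $R$--modules
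$$0 \longrightarrow M \longrightarrow R \otimes_{\Z P}I_P \longrightarrow I \longrightarrow 0,$$
in which $m \in M$ is sent to $1 \otimes (m-1)$, and $1 \otimes (p-1)$ is sent to $q-1$, where $q$ is the image of $p$ \cite[Theorem VI.6.3]{HS}. Take $M=\ker\partial$. The map $(f,q)\mapsto f$ is a derivation from $P$ to $V$, so it induces a homomorphism $R \otimes_{\Z P}I_P \to V$. This maps the sequence above to $0 \to M \to V \to I \to 0$ and is the identity on both $M$ and $I$. It is therefore an isomorphism.
\end{proof}

\subsection{A criterion for projectivity}\label{sec:criterion}

From now on we fix $d \geq 2$ and a free group $F$ on a countably infinite set $X$. We put
$$\Phi=F/F^{(d)}, \qquad Q=F/F^{(d-1)}, \qquad A=Q^{(d-2)}.$$
Thus $A$ is an abelian normal subgroup of $Q$, and $A=Q$ when $d=2$. Let $R=\Z Q$ and $C=\Z A$, and let $\fj$ be the kernel of $R \to \Z[Q/A]$. By Theorem \ref{thm:magnus} we identify $\Phi$ with $G(\cF)$, and $\Phi^{(d-1)}$ with the kernel of $\partial:\cF \to I$.

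\begin{prop}\label{prop:criterion}
Let $W$ be a submodule of $\cF$ that is projective. Suppose there is a homomorphism $v:\cF \to W$ such that
$$\partial v=\partial \qquad \textrm{and} \qquad W=v(\cF)+\fj W.$$
Then $\partial(W)=I$. The subgroup $P=G(W)$ of $\Phi$ is projective in $\mathfrak{S}_d$, and the kernel of $P \to Q$ is $P^{(d-1)}$.
\end{prop}

\begin{proof}
The equation $\partial v=\partial$ shows that $\partial(W)=I$. Write $M=\Phi^{(d-1)}$ and $M_W=M\cap W$, so that $M_W$ is the kernel of $P \to Q$. The proof has two steps.

\vspace{2mm}
\noindent \underline{\textsc{Step} 1:} $M_W=P^{(d-1)}$.
\vspace{2mm}

The group $Q$ lies in $\mathfrak{S}_{d-1}$, so $P^{(d-1)}\subseteq M_W$. For the converse, note that $W=v(\cF)+M_W$, because $f-v(f)\in M_W$ for all $f \in W$. Substituting this into $W=v(\cF)+\fj W$ gives $W=v(\cF)+\fj M_W$. Intersecting with $\ker \partial$ we obtain
\begin{equation}\label{eq:kernel}
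M_W=v(M)+\fj M_W.
\end{equation}
Since $v$ induces a homomorphism $\Phi \to P$, we have $v(M)\subseteq P^{(d-1)}$. The group $\fj M_W$ is generated by the elements $(a-1)m$ with $a \in A$ and $m \in M_W$. Such an element is the commutator of $m$ with a lift of $a$, and this lift can be chosen in $P^{(d-2)}$. So if $M_W \subseteq P^{(i)}$ for some $i \leq d-2$, then (\ref{eq:kernel}) gives $M_W \subseteq P^{(i+1)}$. Starting from $i=0$ we conclude that $M_W \subseteq P^{(d-1)}$.

\vspace{2mm}
\noindent \underline{\textsc{Step} 2:} $P$ is projective.
\vspace{2mm}

Let $\widetilde{\Phi}$ be the free group of $\mathfrak{S}_d$ on $X \sqcup Z$, where $Z$ is a countable set, and regard $\Phi$ as its subgroup generated by $X$. Define $\pi:\widetilde{\Phi}\to P$ by sending $x \in X$ to $(v(e_x),x)$ and mapping $Z$ onto $M_W$. Then $\pi$ is surjective, and $\pi(f,q)=(v(f),q)$ for $(f,q)\in \Phi$.

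The subgroup $\widetilde{M}=\widetilde{\Phi}^{(d-1)}$ is abelian and contains $M$, so conjugation by $\Phi$ makes it an $R$--module. By Step 1, $\pi$ restricts to a surjective $R$--module homomorphism $\widetilde{M}\to M_W$. Because $W$ is projective, there is an $R$--module homomorphism $\theta:W \to \widetilde{M}$ with
$$\pi\theta(f)=f-v(f) \qquad \textrm{for all } f \in W.$$
We use $\theta$ to correct the inclusion of $P$ in $\widetilde{\Phi}$, setting $\sigma(f,q)=\theta(f)\cdot(f,q)$. Conjugation by $(f,q)$ sends $\theta(f')$ to $\theta(qf')$, so
$$\sigma(f,q)\,\sigma(f',q')=\theta(f+qf')\cdot(f+qf',qq').$$
Thus $\sigma$ is a homomorphism. Finally,
$$\pi\sigma(f,q)=(f-v(f),1)(v(f),q)=(f,q).$$
Hence $\sigma(P)$ is a retract of $\widetilde{\Phi}$ isomorphic to $P$.
\end{proof}

\subsection{The examples}\label{sec:examples}

We will build the module of Section \ref{sec:construction} over the commutative subring $C=\Z A$ of $R$. To do so we need elements of $A$ that can play the part of independent variables.

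Write $X=\{y,y',x_0,x_1,x_2,\ldots\}$. Put $X_0=\{y,y'\}$, and $X_n=\{x_{2n-2},x_{2n-1}\}$ for $n \geq 1$. The subgroup $\langle X_n \rangle$ of $Q$ is free of rank two in $\mathfrak{S}_{d-1}$, so we can choose a non-trivial element $z_n$ in its $(d-2)$--th derived subgroup. Each $z_n$ lies in $A$. Fix a set $\mathcal{H}$ of coset representatives for $A$ in $Q$.

\begin{lemma}\label{lem:independent}
The elements $hz_nh^{-1}$, for $h \in \mathcal{H}$ and $n \geq 0$, form a basis of a free abelian subgroup of $A$.
\end{lemma}

\begin{proof}
If $d=2$ then $\mathcal{H}$ has one element, and the $z_n$ are non-trivial elements of the free abelian group $Q$ with disjoint supports.

Suppose $d \geq 3$. Theorem \ref{thm:magnus}, applied to $N=F^{(d-2)}$, embeds $A$ in the free $\Z[Q/A]$--module with basis indexed by $X$. The non-zero coordinates of $z_n$ are indexed by elements of $X_n$. The group $Q/A$ has a finite normal series with torsion-free abelian factors, so $\Z[Q/A]$ has no zero divisors \cite{Hig40}. The $z_n$ therefore freely generate a free $\Z[Q/A]$--submodule, which is the assertion of the Lemma.
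\end{proof}

Write $g=z_0$, and $\zeta_n=z_n-z_n^{-1}\in C$ for $n \geq 1$. Our examples depend on a subset $\Sigma$ of $\{2,3,4,\ldots\}$. For $k \geq 1$ define
$$\gamma_k=(g-1)\prod_{l=0}^{2k-1}\big(x_lgx_l^{-1}-1\big)\prod_{m \in \Sigma,\ m \leq k}(g-m)\ \in C,$$
and set
$$\lambda_k=\gamma_k\zeta_{3k-2}, \qquad s_k=\gamma_k\zeta_{3k-1}, \qquad w_k=\gamma_k\zeta_{3k}.$$
The factor $g-1$ and the first product in $\gamma_k$ will allow us to correct divergences. The second product will be used to tell the examples apart.

Let $T \subseteq E$ be the $C$--module associated to these elements in Section \ref{sec:construction}. Since $R$ is free as a right $C$--module, $U=R \otimes_CT$ is a submodule of $R \otimes_C E$. We identify $1 \otimes e_i$ with $e_{x_i}\in \cF$ and define
$$W_\Sigma=Re_y\oplus Re_{y'}\oplus U \subseteq \cF, \qquad P_\Sigma=\{(f,q)\in \Phi \mid f \in W_\Sigma\}.$$

\begin{prop}\label{prop:examples}
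The group $P_\Sigma$ is countable and projective in $\mathfrak{S}_d$. Moreover $P_\Sigma=G(W_\Sigma)$, and the kernel of $P_\Sigma \to Q$ is $P_\Sigma^{(d-1)}$.
\end{prop}

\begin{proof}
The module $W_\Sigma$ is projective by Lemma \ref{lem:projective}, so it is enough to find a map $v$ as in Proposition \ref{prop:criterion}. Consider the left ideal
$$L=R(y-1)+R(y'-1)=\partial(Re_y\oplus Re_{y'}).$$
It contains $g-1$, because $g \in \langle y,y'\rangle$.

For each $i \geq 0$ choose $k \geq 1$ with $2k-2 \geq i$, and put $u_i=1 \otimes j_k(e_i)\in U$. By (\ref{eq:j}),
$$u_i=e_{x_i}+\sum_{l=0}^{2k-1}c_le_{x_l}, \qquad \textrm{with every } c_l \in \gamma_kC.$$
Each $c_l$ lies in $C(g-1)$, and hence in $L$. We can also write $c_l=c_l'(x_lgx_l^{-1}-1)$ with $c_l' \in C$, which gives $c_lx_l=c_l'x_l(g-1)\in L$. Therefore $c_l(x_l-1)\in L$ for every $l$, and
$$\partial u_i \equiv x_i-1 \pmod{L}.$$
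We can thus correct the divergence of $u_i$ using only edges labelled $y$ and $y'$: there is an element $u_i'\in Re_y\oplus Re_{y'}$ with $\partial(u_i+u_i')=x_i-1$. Define $v:\cF \to W_\Sigma$ by
$$v(e_y)=e_y, \qquad v(e_{y'})=e_{y'}, \qquad v(e_{x_i})=u_i+u_i'.$$
Then $\partial v=\partial$, and $v(\cF)$ contains $e_y$, $e_{y'}$ and all the $u_i$. Every $\gamma_k$ lies in $\fj$, so by Lemma \ref{lem:becomes free} the $u_i$ generate $U/\fj U$. Hence $W_\Sigma=v(\cF)+\fj W_\Sigma$, as required.
\end{proof}

\subsection{Distinguishing the examples}\label{sec:not free}

For an integer $c \geq 2$, let $\fa_c$ be the two-sided ideal of $R$ generated by $g-c$. The set $\Sigma$ can be read off from the reductions of $W_\Sigma$ modulo these ideals.

\begin{lemma}\label{lem:detect}
The $(R/\fa_c)$--module $W_\Sigma/\fa_cW_\Sigma$ is free if and only if $c \in \Sigma$.
\end{lemma}

\begin{proof}
If $c \in \Sigma$ then $\gamma_k \in \fa_c$ for all $k \geq c$, and freeness follows from Lemma \ref{lem:becomes free}.

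Now let $c \notin \Sigma$, and suppose for a contradiction that $W_\Sigma/\fa_cW_\Sigma$ is free. Let $\rho:R \to C$ be the left $C$--linear map that fixes $A$ and kills the other elements of $Q$. If $\fb$ is the two-sided ideal of $R$ generated by a subset of $C$, and $\fb_0$ is the ideal of $C$ generated by the $Q$--conjugates of that subset, then $\fb=\fb_0R$ and so $\rho(\fb)=\fb_0$. We will use this twice.

\vspace{2mm}
\noindent \underline{\textsc{Step} 1:} There is a surjective homomorphism $\varphi:U \to R/\fa_c$.
\vspace{2mm}

Let $\fb$ be the two-sided ideal generated by $g-c$ and the elements $z_n-1$ for $n \geq 1$. By Lemma \ref{lem:independent}, and since the multiplicative group $\R_{>0}$ is divisible, there is a homomorphism $A \to \R_{>0}$ sending every conjugate of $g$ to $c$ and every conjugate of $z_n$ to $1$ for $n \geq 1$. The induced ring homomorphism $C \to \R$ kills $\rho(\fb)$, so $\fb \neq R$. By Lemma \ref{lem:becomes free}, $U/\fb U$ is free with an infinite basis over the non-zero ring $R/\fb$. As $\fa_c \subseteq \fb$, it follows that $W_\Sigma/\fa_cW_\Sigma$ is not finitely generated.

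A basis of $W_\Sigma/\fa_cW_\Sigma$ must therefore be infinite. The images of $e_y$ and $e_{y'}$ involve only finitely many basis elements. The coordinate function of any other basis element is surjective and kills $e_y$ and $e_{y'}$, so its restriction to $U$ is still surjective. (This is Gabel's argument for stably free modules of infinite rank; see \cite[\S I.4]{Lam06}.)

\vspace{2mm}
\noindent \underline{\textsc{Step} 2:} No such homomorphism exists.
\vspace{2mm}

Choose $u \in U$ with $\varphi(u)=1$. There are a non-empty finite subset $H$ of $\mathcal{H}$, an integer $k \geq 1$ and elements $t_h \in T_k$ such that
$$u=\sum_{h \in H}h \otimes t_h.$$
Let $t_{h,0},\ldots,t_{h,2k}\in C$ be the coordinates of $t_h$, and let $r_i \in R$ be a lift of $\varphi(1 \otimes j_{k+1}(e_i))$. By (\ref{eq:coordinates}),
$$1 \equiv \sum_{h,i}ht_{h,i}r_i=\sum_{h,i}\big(ht_{h,i}h^{-1}\big)hr_i \pmod{\fa_c}.$$
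Applying $\rho$ we obtain
\begin{equation}\label{eq:unit ideal}
1 \in \sum_{h,i}\big(ht_{h,i}h^{-1}\big)C+\rho(\fa_c).
\end{equation}

Let $Y=(K_k)^H$. We will construct a ring homomorphism $\chi:C \to \cC(Y)$ that sends every conjugate of $g$ to the constant $c$, and for which each of the maps
$$\chi_h(a)=\chi(hah^{-1}), \qquad h \in H,$$
follows the projection of $Y$ onto its $h$--th factor. The positive functions in $\cC(Y)$ form a divisible group under multiplication. So by Lemma \ref{lem:independent} we may assign arbitrary positive functions to the elements $hz_nh^{-1}$, extend to a homomorphism on $A$, and then extend linearly to $C$.

Assign the constant $c$ to every conjugate of $g$. Then every conjugate of $\gamma_i$ is sent to the constant
$$\kappa_i=(c-1)^{2i+1}\prod_{m \in \Sigma,\ m \leq i}(c-m),$$
which is non-zero because $c \geq 2$ and $c \notin \Sigma$. The map $\xi \mapsto \kappa_i(\xi-\xi^{-1})$ is a homeomorphism from $\R_{>0}$ to $\R$. Hence, for $h \in H$ and $i \leq k$, we can choose the values at $hz_{3i-2}h^{-1}$, $hz_{3i-1}h^{-1}$ and $hz_{3i}h^{-1}$ so that $\chi_h(\lambda_i)$, $\chi_h(s_i)$ and $\chi_h(w_i)$ are any prescribed continuous functions. We prescribe those that make $\chi_h$ follow the $h$--th projection, and assign the constant $1$ to all remaining elements $hz_nh^{-1}$.

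By Proposition \ref{prop:common zero} there is a point of $Y$ at which all the functions
$$\chi_h(t_{h,i})=\chi(ht_{h,i}h^{-1})$$
vanish. Since $\chi$ also kills $\rho(\fa_c)$, applying $\chi$ to (\ref{eq:unit ideal}) and evaluating at this point gives $1=0$.
\end{proof}

It remains to express the conclusion of Lemma \ref{lem:detect} in terms of the isomorphism type of the group $P_\Sigma$.

\begin{proof}[Proof of Theorem \ref{thmspecial:groups}]
To any countable group $P$ in $\mathfrak{S}_d$ we associate the group $Q_P=P/P^{(d-1)}$ and the $\Z Q_P$--module
$$D_P=\Z Q_P\otimes_{\Z P}I_P.$$
For $q \in Q_P$ let $\Sigma(P,q)$ be the set of integers $c \geq 2$ for which $D_P/\fa D_P$ is free over $\Z Q_P/\fa$, where $\fa$ is the two-sided ideal generated by $q-c$. The collection
$$\mathcal{S}(P)=\{\Sigma(P,q)\mid q \in Q_P\}$$
is countable, and it depends only on the isomorphism type of $P$.

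If $P$ is free in $\mathfrak{S}_d$, then $D_P$ is a free module by Theorem \ref{thm:magnus} and Lemma \ref{lem:recover}. In that case the only member of $\mathcal{S}(P)$ is the full set $\{2,3,4,\ldots\}$.

If $P=P_\Sigma$, then Proposition \ref{prop:examples} identifies $Q_P$ with $Q$, and Lemma \ref{lem:recover} identifies $D_P$ with $W_\Sigma$. Lemma \ref{lem:detect} now says that $\Sigma(P_\Sigma,g)=\Sigma$, so
$$\Sigma \in \mathcal{S}(P_\Sigma).$$
It follows that $P_\Sigma$ is not free in $\mathfrak{S}_d$ whenever $\Sigma$ is a proper subset of $\{2,3,4,\ldots\}$. It also follows that any given group is isomorphic to $P_\Sigma$ for at most countably many sets $\Sigma$. There are $2^{\aleph_0}$ proper subsets, so the non-free groups $P_\Sigma$ fall into $2^{\aleph_0}$ isomorphism classes.

Each $P_\Sigma$ is countable and projective by Proposition \ref{prop:examples}. Since $d \geq 2$, it has the same abelianisation as $P_\Sigma/P_\Sigma^{(d-1)}=Q$, which is free abelian of countably infinite rank.
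\end{proof}

Our argument detects non-freeness at real points. This is enough for group rings over $\Z$, but it leaves the scope of Theorem \ref{thmspecial:modules} undetermined for other coefficients.

\begin{question}
Does $B[t_1,t_2,\ldots]$ have a non-free projective module for every field $B$?
\end{question}

\end{document}
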